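\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\n}{\vec{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{A short proof of local well-posedness for a rigid body of general form
in an incompressible perfect fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Wang and Zang on the motion of a smooth
rigid body in a perfect fluid filling the rest of $\R^3$. The problem is locally
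well-posed in $C([0,T_0];H^s)$ for every real $s>\frac52$, and $T_0$ is
independent of $s$. The proof is a single application of the contraction
principle in the frame of the body, for a distance with the weight
$(1+|y|^2)^{-1/2}$.
\end{abstract}

\section{Introduction}

This paper concerns a rigid body moving freely in an incompressible perfect
fluid of density $1$. At time $0$ the body occupies a bounded domain
$\cO\subset\R^3$ with smooth boundary, and its center of mass is the origin. The
fluid occupies the exterior domain $\Omega=\R^3\setminus\overline{\cO}$, which
is connected. At time $t$ these sets have become
$\cO(t)=Q(t)\cO+h(t)$ and $\Omega(t)=Q(t)\Omega+h(t)$, where $Q(t)$ is a
rotation. The governing equations are
\begin{equation}\label{phys}
\left\{\begin{aligned}
&\p_tu+(u\cdot\nabla)u+\nabla p=0,\quad \di u=0&&\text{in }\Omega(t),\\
&u\cdot\n=(h'+\omega\times(x-h))\cdot\n&&\text{on }\p\Omega(t),\\
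&mh''=\int_{\p\Omega(t)}p\n\dif\sigma,\quad
(J\omega)'=\int_{\p\Omega(t)}(x-h)\times p\n\dif\sigma,\\
&u(0)=u_0,\quad h(0)=0,\quad h'(0)=l_0,\quad\omega(0)=\omega_0,
\end{aligned}\right.
\end{equation}
with $u\to0$ at infinity. Here $\n$ is the unit normal pointing out of the
fluid, $m>0$ is the mass, and $J=Q\bar JQ^T$ is the inertia matrix, with
$\bar J$ symmetric and positive definite. The angular velocity $\omega$
determines $Q$ through $Q'=A(\omega)Q$, $Q(0)=Id$, where
$A(\omega)y=\omega\times y$.

In the plane, classical solutions were constructed by Ortega, Rosier and
Takahashi \cite{ORT} for data in weighted spaces; see You \cite{You} for a
recent global result in $H^s$. Rosier and Rosier \cite{RR} treated a ball in any
dimension. For a system enclosed in a bounded container, Houot, San Mart\'in and
Tucsnak \cite{HMT} worked in Sobolev spaces, and Glass, Sueur and Takahashi
\cite{GST} in H\"older spaces. Sueur \cite{Su} gives a H\"older version in
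$\R^3$ for compactly supported vorticity.

The $H^s$ theorem for a body of general form in $\R^3$ is due to Wang and Zang
\cite{WZ}. In the frame of the body, the equations contain a drift that grows
linearly at infinity. For this reason they use instead a change of variables, of
the type introduced in \cite{IW}, which is rigid only near the body. They then
need estimates for the resulting coefficients and for an elliptic problem with
variable coefficients, a projection adapted to the body, the Kato--Lai theorem
\cite{KL} at each step of an iteration, a compactness argument, and a separate
argument for continuity in time.

We remain in the frame of the body and need none of these. The growing drift
generates isometries of $H^s(\R^3)$, so it costs nothing in the estimate of one
solution. It matters only when two solutions with angular velocities $R^1,R^2$
are compared, since $((R^1-R^2)\times y)\cdot\nabla u$ need not lie in $L^2$.
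We therefore multiply the \emph{difference} of two solutions by
\[
w(y)=(1+|y|^2)^{-1/2}.
\]
In three dimensions, Hardy's inequality shows that the pressure estimate
survives this weight. The contraction principle then applies, and no extra decay
is required of the data.

The other ideas are borrowed. The Neumann problem for the pressure, in the form
that loses no derivative, comes from Bourguignon and Brezis \cite{BB} and Temam
\cite{Te}. Its coupling with the body is as in \cite{RR,HMT,WZ}. Dropping the
constraints and recovering them afterwards is a device of \cite{KL}. The version
closest to ours, with a transport equation extended to the whole space, is that
of Kukavica and Tuffaha \cite{KT} and Ingimarson, Kukavica and Tuffaha
\cite{IKT}. Contraction in a low norm on a ball of a high norm is classical
\cite{Ma}. Decaying weights have been used to prove uniqueness of planar Euler
flows that grow at infinity \cite{CK,CoK}, and our weighted potential estimate is
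of Stein--Weiss type \cite{SW}. The contribution here is to use such a weight
against the rotation of the frame.

\section{Transformed equations and main result}

The theorem of \cite{WZ} is stated in their coordinates, which we recall. Given
$L,R\in C^1([0,T];\R^3)$, define $Q$ and $h$ by
\begin{equation}\label{Qh}
Q'=QA(R),\quad Q(0)=Id,\qquad h'=QL,\quad h(0)=0,
\end{equation}
and put $l=QL$, $\omega=QR$. Fix $\xi\in C_c^\infty(\R^3)$ equal to $1$ near
$\overline\cO$, and let\footnote{The second term of $W$ is printed with a plus
sign in \cite{WZ}. The minus sign is the one that gives
$\curl W=l+\omega\times(x-h)$, and hence the property $\di\Lambda=0$ used
there.}
\[
\Lambda=\curl\big(\xi(Q^T(x-h))\,W\big),\qquad
W=\tfrac12\,l\times(x-h)-\tfrac12|x-h|^2\omega .
\]
Let $X(y,t)$ be the flow of $\Lambda$ and $J_X$ its Jacobian matrix. With
$J_Xv=u\circ X$ and $q=p\circ X$, system \eqref{phys} becomes
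\begin{equation}\label{WZsys}
\left\{\begin{aligned}
&\p_tv+Mv+Nv+G\nabla q=0,\quad\di v=0&&\text{in }\Omega\times[0,T],\\
&v\cdot\n=(L+R\times y)\cdot\n&&\text{on }\p\Omega\times[0,T],\\
&mL'=\int_{\p\Omega}q\n\dif\sigma-mR\times L,\\
&\bar JR'=\int_{\p\Omega}y\times q\n\dif\sigma+\bar JR\times R,\\
&v(0)=u_0,\quad L(0)=l_0,\quad R(0)=\omega_0,
\end{aligned}\right.
\end{equation}
where $G=J_X^{-1}J_X^{-T}$ and
\begin{equation}\label{MN}
Mv=J_X^{-1}\big[(\p_tJ_X)v-\big((J_X^{-1}\p_tX)\cdot\nabla\big)(J_Xv)\big],
\qquad Nv=J_X^{-1}(v\cdot\nabla)(J_Xv).
\end{equation}
This is (2.16)--(2.23) of \cite{WZ} in matrix form, the Christoffel symbols
there being $\Gamma^i_{j,k}=(J_X^{-1}\p_j\p_kX)_i$.

\begin{thm}\label{main}
Let $s>\frac52$ be real and $l_0,\omega_0\in\R^3$. Let $u_0\in H^s(\Omega)$
satisfy $\di u_0=0$ in $\Omega$ and
$u_0\cdot\n=(l_0+\omega_0\times y)\cdot\n$ on $\p\Omega$. Then, for some
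$T_0>0$, system \eqref{WZsys} has a solution with
\begin{equation}\label{class}
v\in C([0,T_0];H^s(\Omega)),\quad\nabla q\in C([0,T_0];H^{s-1}(\Omega)),\quad
L,R\in C^1([0,T_0];\R^3).
\end{equation}
It is unique in this class, up to adding a function of $t$ to $q$. The same
$T_0$ serves for all $s>\frac52$ such that $u_0\in H^s(\Omega)$.
\end{thm}

The condition $\di u_0=0$ is necessary, and is tacit in \cite{WZ}. We prove the
theorem in the frame of the body. Write $r(y,t)=L(t)+R(t)\times y$, and define
the rigid vector fields
\[
\cA p=\frac1m\int_{\p\Omega}p\n\dif\sigma
+\Big(\bar J^{-1}\!\int_{\p\Omega}y\times p\n\dif\sigma\Big)\times y,\qquad
\kappa(r)=-R\times L+\big(\bar J^{-1}(\bar JR\times R)\big)\times y .
\]
Note that $\cA$ vanishes on constants. In this frame the equations are
\begin{equation}\label{body}
\left\{\begin{aligned}
&\p_t\bar u+((\bar u-r)\cdot\nabla)\bar u+R\times\bar u+\nabla\bar p=0,
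\quad\di\bar u=0&&\text{in }\Omega\times[0,T],\\
&(\bar u-r)\cdot\n=0&&\text{on }\p\Omega\times[0,T],\\
&r'=\cA\bar p+\kappa(r),\qquad\bar u(0)=u_0,\quad r(0)=l_0+\omega_0\times y.
\end{aligned}\right.
\end{equation}

\begin{lem}\label{equiv}
Let $Z=Q^T(X-h)$. The relations $J_Zv=\bar u\circ Z$, $q=\bar p\circ Z$ give a
bijection between the solutions of \eqref{WZsys} and those of \eqref{body} in the
class \eqref{class}, with the same $L$ and $R$.
\end{lem}

\begin{proof}
The field $\Lambda$ is smooth in $x$ and divergence free. It vanishes outside a
fixed ball, and equals $l+\omega\times(x-h)$ near $\overline{\cO(t)}$. Hence $X$
preserves volume, equals $Qy+h$ near $\overline\cO$, and equals $y$ outside a
fixed ball. So $Z(\cdot,t)$ is a diffeomorphism of $\Omega$, equal to the
identity near $\p\Omega$, and the $y$-derivatives of positive order of
$Z^{\pm1}$ are bounded and continuous in $(y,t)$. Composition with $Z^{\pm1}$ and
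multiplication by the entries of $J_Z^{\pm1}$ are therefore bounded on each
$H^\tau(\Omega)$, $\tau\ge0$, uniformly in $t$, by the chain rule and
interpolation. They are strongly continuous in $t$, by density of
$C_c^\infty(\overline\Omega)$. Thus the class \eqref{class} is preserved.

In this class, either momentum equation shows that the velocity is $C^1$ on
$\overline\Omega\times[0,T]$. By the chain rule and $\det J_X=1$, the first line
of \eqref{WZsys} is equivalent to the first line of \eqref{phys} for
$u=(J_Xv)\circ X^{-1}$, $p=q\circ X^{-1}$. The same computation with $Qy+h$ in
place of $X$ gives the first line of \eqref{body} for
$\bar u=Q^Tu(Qy+h)$, $\bar p=p(Qy+h)$. The remaining equations agree because
$Z=y$ near $\p\Omega$ and at $t=0$.
\end{proof}

From now on we study \eqref{body} and drop the bars on $u$ and $p$. Section 3
collects the classical tools. In Section 4 we estimate the pressure as a function
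of $(u,r)$. In Section 5 we solve the evolution equations on all of $\R^3$,
ignoring the divergence and boundary conditions, and in Section 6 we recover
these conditions. Section 7 proves uniqueness and the statement about $T_0$.

\section{Preliminaries}

Throughout, $\frac52<s_0\le s$. Constants $C$ depend only on $s$, $s_0$ (or the
exponent $\tau$ at hand), $\cO$, $m$ and $\bar J$. The letter $S$ stands for
$\R^3$ or $\Omega$. On $H^s(\R^3)$ we use the norm
$\|u\|_s=\|(1-\Delta)^{s/2}u\|_{L^2}$, which is invariant under rigid motions.

Let $\mathcal R$ be the space of rigid fields $r=L+R\times y$, with
$|r|^2=|L|^2+|R|^2$. For $U=(u,r)$ in $\cH_s=H^s(\R^3;\R^3)\times\mathcal R$, set
\[
\|U\|_s=\|u\|_s+|r|,\qquad [U]_S^2=\|wu\|_{H^1(S)}^2+|r|^2,\qquad
\cT_Uz=((u-r)\cdot\nabla)z+R\times z .
\]
We call $u-r$ the \emph{drift} of $U$. Note that $\cT_U$ is linear in $U$, and
that $|\nabla^kw|\le C_kw^{k+1}$. We use the following classical facts.

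\medskip\noindent\emph{Products.} For $\tau>0$,
\begin{equation}\label{prod}
\|fg\|_\tau\le C(\|f\|_{L^\infty}\|g\|_\tau+\|f\|_\tau\|g\|_{L^\infty}),\qquad
\|fg\|_{H^1(S)}\le C\|f\|_{H^1(S)}\|g\|_{s-1}.
\end{equation}
The first inequality is in \cite{KP}. The second follows from $H^1\subset L^6$
and $H^{s-1}\subset L^\infty\cap W^{1,3}$.

\medskip\noindent\emph{Extension.} Stein's extension operator $E_0$
\cite[Ch.~VI]{St} is bounded from $H^\tau(\Omega)$ to $H^\tau(\R^3)$ for all
$\tau\ge0$ (interpolate between integers). Put $Ef=E_0(\xi f)+(1-\xi)f$. This
extension operator has the same bounds, does not depend on $s$, and also
satisfies
\begin{equation}\label{ext}
\|wEf\|_{H^1(\R^3)}\le C\|wf\|_{H^1(\Omega)} .
\end{equation}

\noindent\emph{The Neumann problem.} Let
$\dot H^1=\{p\in L^6(\Omega):\nabla p\in L^2(\Omega)\}$. Every function with
gradient in $L^2(\Omega)$ differs by a constant from an element of $\dot H^1$,
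and $\|p\|_{L^6}\le C\|\nabla p\|_{L^2}$ on $\dot H^1$ \cite[\S II.6]{G}. So
$\dot H^1$ is a Hilbert space with norm $\|\nabla p\|_{L^2}$, the trace maps it
boundedly to $H^{1/2}(\p\Omega)$, and a cut-off shows that
$C_c^\infty(\overline\Omega)$ is dense in it. If $p\in\dot H^1$ is a weak
solution of a Neumann problem for $\Delta$ and $\tau\ge1$, then
\begin{equation}\label{reg}
\|\nabla p\|_{H^\tau(\Omega)}\le C\big(\|\Delta p\|_{H^{\tau-1}(\Omega)}
+\|\p_{\n}p\|_{H^{\tau-1/2}(\p\Omega)}+\|\nabla p\|_{L^2(\Omega)}\big)
\end{equation}
whenever the right side is finite. This is the usual local regularity estimate
\cite[Ch.~2]{LM} on a bounded part of $\Omega$, combined with Plancherel's
theorem for $(1-\xi)p$.

\medskip\noindent\emph{Potentials.} On $\R^3$ let $I_jk=|\cdot|^{j-3}*k$. The
Hardy--Littlewood--Sobolev inequality \cite[Ch.~V]{St} gives
$\|I_1k\|_{L^2}+\|I_2k\|_{L^6}\le C\|k\|_{L^{6/5}}$. Since
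$|\nabla I_2k|\le I_1|k|$, Hardy's inequality
$\|\phi/|y|\|_{L^2}\le2\|\nabla\phi\|_{L^2}$ then yields
\begin{equation}\label{HLS}
\|I_1k\|_{L^2}+\|wI_2k\|_{L^2}\le C\|k\|_{L^{6/5}} .
\end{equation}

The next lemma says that the rigid part of the drift has no effect on the linear
theory.

\begin{lem}\label{transport}
Let $V\in L^\infty(0,T;\cH_s)$, $f\in L^\infty(0,T;H^s(\R^3))$ and
$z_0\in H^s(\R^3)$. The problem $\p_tz+\cT_Vz=f$, $z(0)=z_0$ has a unique
solution $z\in C([0,T];H^s(\R^3))$, and
\begin{equation}\label{tame}
\|z(t)\|_s\le\|z_0\|_s+\int_0^t\big(\|f\|_s+C\|V\|_{s_0}\|z\|_s
+C\|V\|_s\|z\|_{s_0}\big)\dif t' .
\end{equation}
\end{lem}

\begin{proof}
Write $V=(a,r)$, and suppose first that $r=0$. The equation is then the ordinary
transport equation with velocity $a\in L^\infty(0,T;H^s)$, for which existence
and uniqueness in $C([0,T];H^s)$ are classical \cite[Theorem 3.19]{BCD}. With
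$P=(1-\Delta)^{s/2}$ we have
\[
(\p_t+a\cdot\nabla)Pz=Pf-[P,a]\cdot\nabla z,\qquad
\|[P,a]\cdot\nabla z\|_{L^2}\le C(\|\nabla a\|_{L^\infty}\|z\|_s
+\|a\|_s\|\nabla z\|_{L^\infty}),
\]
by the Kato--Ponce inequality \cite{KP}. The $L^2$ energy inequality for
transport by a Lipschitz field now gives \eqref{tame}.

In general, define $Q,h$ from $r$ by \eqref{Qh}, and let
$(\Theta z)(x,t)=Qz(Q^T(x-h),t)$. This is a strongly continuous family of
isometries of every $H^\tau(\R^3)$, and
\[
\Theta(\p_tz+\cT_Vz)=\p_t\Theta z+(\Theta a\cdot\nabla)\Theta z .
\]
So the first case applies to $\Theta z$.
\end{proof}

\section{Estimates of the pressure}

\begin{lem}\label{neumann}
For $g\in L^{6/5}(\Omega)\cap L^2(\Omega)$ and $b\in H^{1/2}(\p\Omega)$, there is
a unique $p\in\dot H^1$ with $\nabla p\in H^1(\Omega)$ such that
\begin{equation}\label{NP}
-\Delta p=g\ \text{ in }\Omega,\qquad(\nabla p+\cA p)\cdot\n=b\ \text{ on }\p\Omega .
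\end{equation}
It satisfies, for every $\tau\ge1$,
\begin{align}
\|\nabla p\|_{H^\tau(\Omega)}+|\cA p|&\le C\big(\|g\|_{L^{6/5}}
+\|g\|_{H^{\tau-1}}+\|b\|_{H^{\tau-1/2}(\p\Omega)}\big),\label{high}\\
\|w\nabla p\|_{H^1(\Omega)}+|\cA p|&\le C\big(\|wg\|_{L^{6/5}}+\|wg\|_{L^2}
+\|b\|_{H^{1/2}(\p\Omega)}\big).\label{low}
\end{align}
\end{lem}

\begin{proof}
The weak form of \eqref{NP} is
\[
\int_\Omega\nabla p\cdot\nabla\phi\dif y+\int_{\p\Omega}\phi\,\cA p\cdot\n\dif\sigma
=\int_\Omega g\phi\dif y+\int_{\p\Omega}b\phi\dif\sigma,\qquad\phi\in\dot H^1 .
\]
The second integral equals
$m^{-1}\int p\n\cdot\int\phi\n+\bar J^{-1}\int y\times p\n\cdot\int y\times\phi\n$,
which is a bounded, symmetric and nonnegative form on $\dot H^1$. The Riesz
representation theorem gives a unique weak solution, with
$\|\nabla p\|_{L^2}+|\cA p|\le C(\|g\|_{L^{6/5}}+\|b\|_{L^2})$. Then \eqref{reg}
gives \eqref{high}.

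To prove \eqref{low}, extend $g$ by zero and let $p_0=(4\pi)^{-1}I_2g$ and
$k=w|g|$. Then $-\Delta p_0=g$, $p_0\in L^6$ and $\nabla p_0\in H^1(\R^3)$. Since
$1/w$ is $1$-Lipschitz, $w(y)/w(y')\le1+w(y)|y-y'|$. Therefore
\[
w(y)|\nabla p_0(y)|\le\int_{\R^3}\frac{w(y)}{w(y')}\,\frac{k(y')}{|y-y'|^2}\dif y'
\le I_1k(y)+w(y)I_2k(y),
\]
and \eqref{HLS} gives $\|w\nabla p_0\|_{L^2}\le C\|wg\|_{L^{6/5}}$. The divergence
and the curl of $w\nabla p_0$ are bounded pointwise by $w|g|+w|\nabla p_0|$. By
Plancherel's theorem,
\begin{equation}\label{p0}
\|w\nabla p_0\|_{H^1(\R^3)}\le C(\|wg\|_{L^{6/5}}+\|wg\|_{L^2}).
\end{equation}
The left side of \eqref{p0} controls $\|\p_{\n}p_0\|_{H^{1/2}(\p\Omega)}$. It also
controls $|\cA p_0|$, by the divergence theorem in $\cO$. Finally, $p-p_0$ solves
\eqref{NP} with data $0$ and $b-(\nabla p_0+\cA p_0)\cdot\n$. Applying
\eqref{high} with $\tau=1$ to $p-p_0$ gives \eqref{low}.
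\end{proof}

We now identify the data $g$ and $b$. Fix $d\in C^\infty(\R^3)$ which equals the
signed distance to $\p\Omega$ near $\p\Omega$, vanishes nowhere else, and is
constant outside a ball. We take $d>0$ in $\cO$, so that $\nabla d=\n$ on
$\p\Omega$. For $U=(u,r)\in\cH_s$ with drift $c=u-r$, set
\[
g_U=\sum_{i,j}\p_iu_j\,\p_ju_i,\qquad
b_U=\nabla^2d\,(c,c)-\big(R\times(u+c)+\kappa(r)\big)\cdot\nabla d .
\]
The reason for these definitions is the following computation. Suppose that
$U\in C([0,T];\cH_s)$ satisfies $\p_tu+\cT_Uu=f$ in $S$ and
$r'=\cA p+\kappa(r)$, with $f\in C([0,T];H^{s-1}(S))$ and $\cA p$ continuous in
$t$. Then $u$ and $c$ are $C^1$ on $\overline S\times[0,T]$. With
$D=\p_t+c\cdot\nabla$, we have
\begin{align}
D\di u&=\di f-g_U&&\text{in }S\times(0,T),\label{Ddiv}\\
D^2d&=b_U+(f-\cA p)\cdot\nabla d&&\text{in }\overline S\times[0,T].\label{DDd}
\end{align}
For \eqref{Ddiv}, take the divergence of the equation, in the sense of
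distributions. Since $R\times u=(u\cdot\nabla)r$, the two terms
$\pm\sum\p_ir_j\p_ju_i$ cancel. For \eqref{DDd}, use $Dd=c\cdot\nabla d$ and
$Dc=(f-R\times u)-(r'+R\times c)$.

For \emph{any} $U\in\cH_s$, let $p_U$ be the solution of \eqref{NP} with data
$g_U$ and $b_U$, and put
\[
F(U)=\big(-E\nabla p_U,\ \cA p_U+\kappa(r)\big).
\]

\begin{prop}\label{F}
The map $F:\cH_s\to\cH_s$ is continuous, and
\begin{align}
\|F(U)\|_s&\le C\|U\|_{s_0}\|U\|_s,\label{F1}\\
[F(U^1)-F(U^2)]_{\R^3}&\le C(\|U^1\|_s+\|U^2\|_s)\,[U^1-U^2]_\Omega .\label{F2}
\end{align}
\end{prop}

\begin{proof}
Observe that $b_U(y)$ is a quadratic form in $(u(y),L,R)$ with coefficients in
$C_c^\infty(\R^3)$, and that $\kappa$ is quadratic in $(L,R)$. By \eqref{prod}
and $\|g_U\|_{L^{6/5}}\le C\|\nabla u\|_{L^2}\|\nabla u\|_{L^3}$,
\[
\|g_U\|_{L^{6/5}}+\|g_U\|_{s-1}+\|b_U\|_s\le C\|U\|_{s_0}\|U\|_s .
\]
The trace theorem and \eqref{high} with $\tau=s$ give \eqref{F1}. So $F$ is a
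bounded quadratic map, and hence continuous.

Next let $\delta g=g_{U^1}-g_{U^2}=\sum\p_i(u^1-u^2)_j\,\p_j(u^1+u^2)_i$. Since
$\nabla(u^1+u^2)\in L^3\cap L^\infty$, H\"older's inequality bounds
$\|w\,\delta g\|_{L^{6/5}(\Omega)}+\|w\,\delta g\|_{L^2(\Omega)}$ by the right
side of \eqref{F2}. The same bound holds for $|\kappa(r^1)-\kappa(r^2)|$. It holds
for $\|b_{U^1}-b_{U^2}\|_{H^1(\Omega)}$ by \eqref{prod}, because the coefficients
of $b_U$ have compact support. Now \eqref{low} and \eqref{ext} give \eqref{F2}.
\end{proof}

\section{Construction of the solution}

Write $B(V,U)=(\cT_Vu,0)$ for $U=(u,r)$. We solve the unconstrained problem
\begin{equation}\label{extended}
\p_tU+B(U,U)=F(U)\ \text{ in }\R^3\times[0,T],\qquad U(0)=U_0\in\cH_s .
\end{equation}
One estimate will give both the contraction and the uniqueness.

\begin{lem}\label{stab}
For $i=1,2$, let $U^i\in C([0,T];\cH_s)$ and $V^i\in L^\infty(0,T;\cH_s)$ have
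norms at most $K$. Assume that $U^1(0)=U^2(0)$ and
\[
\p_tU^i+B(V^i,U^i)=F(V^i),
\]
the first component of this equation being required only in $S$. If $S=\Omega$,
assume also that the drift $c^1$ of $V^1$ is tangent to $\p\Omega$. Then
\begin{equation}\label{stabest}
[U^1(t)-U^2(t)]_S\le CK\int_0^t\big([U^1-U^2]_S+[V^1-V^2]_S\big)\dif t' .
\end{equation}
\end{lem}

\begin{proof}
Let $\delta U=U^1-U^2$, $\delta V=V^1-V^2$ and $\zeta=w(u^1-u^2)$. In $S$,
\begin{equation}\label{zeta}
\p_t\zeta+\cT_{V^1}\zeta=(c^1\cdot\nabla\log w)\zeta-w\cT_{\delta V}u^2
-wE\nabla(p_{V^1}-p_{V^2}).
\end{equation}
Since $\nabla\log w=-w^2y$, we have
$\|c^1\cdot\nabla\log w\|_{W^{1,\infty}}\le CK$. For a rigid field $r$ we have
$\|wr\|_{W^{1,\infty}}\le C|r|$, and this is what the weight is for. Together with
\eqref{prod}, it gives
\[
\|w\cT_{\delta V}u^2\|_{H^1(S)}\le C[\delta V]_S\|u^2\|_s .
\]
By \eqref{F2}, the right side of \eqref{zeta} is therefore bounded in $H^1(S)$ by
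$CK([\delta U]_S+[\delta V]_S)$. Also by \eqref{F2},
$|(r^1-r^2)'|\le CK[\delta V]_S$.

For $|\alpha|\le2$ we have $w^{-1}\p^\alpha\zeta\in L^\infty(0,T;L^2)$. Hence
$\cT_{V^1}\zeta$ and $\p_t\zeta$ belong to $L^\infty(0,T;H^1(S))$, and we may
integrate by parts. There is no boundary term, and the cross product contributes
nothing, so
\[
|(\cT_{V^1}\zeta,\zeta)_{H^1(S)}|\le C\|\nabla c^1\|_{L^\infty}\|\zeta\|_{H^1(S)}^2
\le CK[\delta U]_S^2 .
\]
Thus $\frac{\mathrm d}{\mathrm dt}[\delta U]_S^2\le
CK[\delta U]_S([\delta U]_S+[\delta V]_S)$, which implies \eqref{stabest}.
\end{proof}

\begin{prop}\label{exist}
There is $\varepsilon_s>0$ such that, if $K>0$ and $\|U_0\|_s\le K/2$, problem
\eqref{extended} has a solution in $C([0,T];\cH_s)$ with $T=\varepsilon_s/K$.
Solutions in this class are unique on any interval.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the closed ball of radius $K$ in $L^\infty(0,T;\cH_s)$, with
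the distance $\varrho(V^1,V^2)=\operatorname{ess\,sup}_t[V^1-V^2]_{\R^3}$. It is
complete. Indeed, a Cauchy sequence converges in the weighted norm, and its limit
lies in $\mathcal B$ because $\mathcal B$ is weak-$*$ sequentially compact.

Given $V\in\mathcal B$, let $U=\Psi(V)\in C([0,T];\cH_s)$ solve
\[
\p_tU+B(V,U)=F(V),\qquad U(0)=U_0 .
\]
The first component is given by Lemma \ref{transport}, and the second by
integration in time. By \eqref{tame} and \eqref{F1},
\begin{equation}\label{apriori}
\|U(t)\|_s\le\|U_0\|_s+C\int_0^t\big(\|V\|_{s_0}\|V\|_s+\|V\|_{s_0}\|U\|_s
+\|V\|_s\|U\|_{s_0}\big)\dif t' .
\end{equation}
Take $s_0=s$, and choose $\varepsilon_s=KT$ so small that \eqref{apriori} gives
\[
\sup_t\|U\|_s\le\tfrac12K+\tfrac14\big(K+\sup_t\|U\|_s\big).
\]
Then $\Psi(\mathcal B)\subset\mathcal B$. Decreasing $\varepsilon_s$ if
necessary, Lemma \ref{stab} with $S=\R^3$ gives
\[
\varrho(\Psi V^1,\Psi V^2)\le\tfrac14\varrho(\Psi V^1,\Psi V^2)
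+\tfrac14\varrho(V^1,V^2).
\]
So $\Psi$ is a contraction. Its fixed point solves \eqref{extended}, and belongs
to $C([0,T];\cH_s)$ because every value of $\Psi$ does. Uniqueness follows from
Lemma \ref{stab} with $V^i=U^i$ and Gronwall's inequality.
\end{proof}

\section{The boundary and divergence conditions}

\begin{prop}\label{constraints}
Let $u_0,l_0,\omega_0$ be as in Theorem \ref{main}, and let
$U=(u,r)\in C([0,T];\cH_s)$ solve \eqref{extended} with
\begin{equation}\label{U0}
U_0=(Eu_0,\ l_0+\omega_0\times y).
\end{equation}
Then $(u|_\Omega,p_U,L,R)$ solves \eqref{body} and lies in the class
\eqref{class} on $[0,T]$.
\end{prop}

\begin{proof}
Since $F(U)\in C([0,T];\cH_s)$, we have $\nabla p_U\in C([0,T];H^s(\Omega))$ and
$L,R\in C^1$. The two evolution equations in \eqref{body} are part of
\eqref{extended}. It remains to show that the drift $c=u-r$ is tangent to
$\p\Omega$ and that $\di u=0$ in $\Omega$. The field $c$ is $C^1$ in $(y,t)$ and
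globally Lipschitz in $y$, so its flow $\Phi_t$ consists of $C^1$
diffeomorphisms of $\R^3$.

By \eqref{DDd} with $S=\R^3$,
\[
D^2d=b_U-(E\nabla p_U+\cA p_U)\cdot\nabla d .
\]
The right side is bounded and Lipschitz in $y$, uniformly in $t$. It vanishes on
$\p\Omega$ by the definition of $p_U$. Hence $|D^2d|\le C_U|d|$ on
$\R^3\times[0,T]$ for some constant $C_U$. For $y\in\p\Omega$, the function
$\eta(t)=d(\Phi_t(y))$ therefore satisfies
\[
|\eta''|\le C_U|\eta|,\qquad\eta(0)=0,\qquad\eta'(0)=c(y,0)\cdot\n=0 .
\]
So $\eta\equiv0$, and $\Phi_t$ maps each component of $\p\Omega$ into itself. The
image of a component is compact, and it is relatively open by the inverse
function theorem. Hence $\Phi_t(\p\Omega)=\p\Omega$. The identity $\eta'=0$ now
says that $c\cdot\n=0$ on all of $\p\Omega\times[0,T]$. Moreover, no trajectory
crosses $\p\Omega$, so $\Phi_t(\Omega)=\Omega$.

By \eqref{Ddiv}, $D\di u=-\Delta p_U-g_U=0$ in $\Omega\times(0,T)$. The function
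$\di u$ is continuous and locally $H^1$ in $(y,t)$, so the chain rule gives
$(\di u)(\Phi_t(y),t)=\di u_0(y)=0$ for all $y\in\Omega$.
\end{proof}

By Lemma \ref{equiv}, Propositions \ref{exist} and \ref{constraints} prove the
existence part of Theorem \ref{main}.

\section{Uniqueness and the lifespan}

\emph{Uniqueness.} Let $(u,p,L,R)$ be any solution of \eqref{body} in the class
\eqref{class}, and let $U=(Eu,r)$. After adding a function of $t$, we may assume
that $p(t)\in\dot H^1$. We claim that $p=p_U$.

Use \eqref{Ddiv} and \eqref{DDd} with $S=\Omega$ and $f=-\nabla p$. The first
identity gives $-\Delta p=g_U$. The $C^1$ function $Dd=c\cdot\nabla d$ vanishes
on $\p\Omega\times[0,T]$, and $D$ is tangent to this set. So $D^2d=0$ there, and
the second identity gives $(\nabla p+\cA p)\cdot\n=b_U$. The claim follows from
Lemma \ref{neumann}.

Thus $\p_tU+B(U,U)=F(U)$, with the first component holding in $\Omega$. Given two
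solutions with the same data, apply Lemma \ref{stab} with $S=\Omega$ and
$V^i=U^i$. Gronwall's inequality gives $u^1=u^2$ and $r^1=r^2$, and then the
normalized pressures agree. By Lemma \ref{equiv}, the solution of \eqref{WZsys}
is unique as well.

\medskip\noindent\emph{The lifespan.} Neither \eqref{extended} nor the datum
\eqref{U0} involves $s$. Let $T_s\in(0,\infty]$ be the maximal time of existence
for this problem in $\cH_s$. By Proposition \ref{exist}, if $T_s<\infty$ then
$\|U(t)\|_s\to\infty$ as $t\to T_s$. For $\frac52<s_0\le s$, uniqueness shows that
$T_s\le T_{s_0}$ and that the two solutions agree on $[0,T_s)$. By
\eqref{apriori} with $V=U$ and Gronwall's inequality,
\[
\|U(t)\|_s\le\|U_0\|_s\exp\Big(C\int_0^t\|U\|_{s_0}\dif t'\Big),\qquad t<T_s .
\]
If $T_s<T_{s_0}$, the right side would stay bounded as $t\to T_s$, a
contradiction. So $T_s$ has the same value $T_*$ for all $s>\frac52$ such that
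$u_0\in H^s(\Omega)$. By Proposition \ref{constraints} and Lemma \ref{equiv}, any
$T_0\in(0,T_*)$ serves for all these $s$. This completes the proof of Theorem
\ref{main}.\qed

\end{document}
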